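\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\overline\rho}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
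\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\title{Upper triangular crystalline lifts beyond Hodge--Tate weight $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when an upper triangular reduction of a crystalline representation has an upper triangular crystalline lift with the same Hodge--Tate weights. Over unramified fields we prove a lifting theorem that applies to Serre weights in every alcove. Over an arbitrary $p$-adic field with $p$ odd, we determine exactly the bounds on the weights under which such lifts always exist. We apply these results to the weight part of Serre's conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The weight part of Serre's conjecture predicts the weights of an automorphic mod $p$ Galois representation from the crystalline lifts of its restrictions at $p$. Automorphy lifting theorems apply readily when these lifts are upper triangular. Gao \cite{Gao1} produced such lifts over unramified fields, for distinct Hodge--Tate weights in $[0,p]$, under two conditions called (C-1) and (C-2). The interval $[0,p]$ only reaches Serre weights in the closure of the lowest alcove. This paper is about what happens beyond it.

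Let $K/\Q_p$ be finite, with ramification index $e$ and residue field $k$ of order $q=p^f$. Let $L/\Q_p$ be a finite extension containing the Galois closure of $K$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Let $\rho:G_K\to\GL_d(\cO)$ be crystalline, with reduction $\rb$. We say that a $G_K$-stable flag in $\rb$ \emph{lifts} if, after enlarging $L$, it is the reduction of a stable flag of direct summands in a crystalline lift $\rho'$ of $\rb$ with $\HT_\kappa(\rho')=\HT_\kappa(\rho)$ for all $\kappa:K\to L$.

Suppose first that $K$ is unramified. Number its embeddings $\kappa_s$, $s\in\Z/f$, so that $\overline\kappa_s^{\,p}=\overline\kappa_{s-1}$. Let $\omega_s$ be the reduction, on inertia, of a crystalline character of weight $1$ at $\kappa_s$ and $0$ elsewhere. Let $\rb$ be upper triangular with diagonal characters $\overline\chi_1,\dots,\overline\chi_d$, and consider families $\nu$ of vectors $\nu_s\in\Z^d$ such that $\overline\chi_i|_{I_K}=\prod_s\omega_s^{\nu_{s,i}}$ for all $i$.
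\begin{itemize}
\item As in \cite{Gao1}, $\nu$ is a \emph{model} if each $\nu_s$ is an ordering of $\HT_{\kappa_s}(\rho)$.
\item We call $\nu$ a \emph{weak model} if each $\nu_s$ lies in the convex hull of these orderings and is congruent modulo $p$ to one of them.
\end{itemize}
An upper triangular lift with the weights of $\rho$ can only exist if there is a model. We use the following condition.

\smallskip\noindent\textbf{Condition (M).} Every weak model is a model.\smallskip

For weights in $[0,p]$ it holds automatically: the congruence determines the entries of $\nu_s$ in $(0,p)$, and the sum of the entries determines the rest.

\begin{ithm}\label{A}
Let $p>2$ and let $K$ be unramified. Let $\rho$ be crystalline, with the $d$ weights in each $\HT_\kappa(\rho)$ distinct modulo $p$. If $\rb$ is upper triangular and satisfies \textup{(M)}, then every stable complete flag in $\rb$ lifts.
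\end{ithm}

Away from the walls of the alcoves this gives a complete answer.

\begin{icor}\label{B}
Let $p>2$ and let $K$ be unramified. Let $\rho$ be crystalline with weights in $[0,h]$ and upper triangular reduction. Suppose that the difference of any two of the $d$ weights in each $\HT_\kappa(\rho)$ is at distance more than $h/(p-1)$ from $p\Z$. Then $\rb$ has an upper triangular crystalline lift with the weights of $\rho$ if and only if a model exists.
\end{icor}

This allows $h$ of order $p^2/d$. If $d\ge3$, it covers the Hodge type of every Serre weight that is $(d-2)$-deep in its alcove. Indeed the distances are then at least $d-1$, and after a twist $h\le(d-1)(p-2)$.

Our second theorem determines when no hypothesis on $\rb$ is needed. Now $K$ and $p$ are arbitrary. Call a family $(h_\kappa)$ of non-negative integers \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $h_\kappa\le p^n$ whenever $n\ge1$ and $\overline\kappa^{\,p^n}=\overline\kappa'$ for some $\kappa'$ with $h_{\kappa'}\ne0$ (possibly $\kappa'=\kappa$);
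\item[(A2)] above each embedding of $k$ there is at most one $\kappa$ with $h_\kappa\ge2$.
\end{enumerate}

\begin{ithm}\label{C}
Consider the following statements, in which $\rho$ ranges over the crystalline representations of all dimensions with $\HT_\kappa(\rho)\subset[0,h_\kappa]$ for all $\kappa$.
\begin{enumerate}
\item[(a)] The family $(h_\kappa)$ is admissible.
\item[(b)] Every stable flag in $\rb$, complete or not, lifts.
\item[(c)] If $\rb$ is upper triangular, it has an upper triangular crystalline lift with the weights of $\rho$.
\end{enumerate}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}. If $p>2$ or $K$ is unramified, all three are equivalent.
\end{ithm}

For unramified $K$ the constant family $h_\kappa=p$ is admissible, so Gao's theorem holds without (C-1), (C-2) or regularity. Admissible families can also exceed $p$: a single $h_\kappa$ can be as large as $q$. For $p=2$ and $K$ ramified we prove that (A1) is necessary, but we do not decide whether (A2) is. We also do not claim that the hypotheses of Theorem \ref{A} are the weakest possible, although Remark \ref{example} shows that (M) cannot be replaced by Gao's (C-1), which asks for a unique model.

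Here is the global consequence; Theorem \ref{global} gives the precise hypotheses.

\begin{ithm}
Let $\overline r$ be a mod $p$ representation of a CM field unramified at $p>2$. Suppose that it is automorphic in a Fontaine--Laffaille weight, satisfies the usual Taylor--Wiles hypotheses, and is upper triangular above $p$. Let $a$ be a Serre weight. Suppose that at each place above $p$ the Hodge--Tate weights of $a$ either differ by at most $p$, or are distinct modulo $p$ and satisfy \textup{(M)}. Then $\overline r$ is automorphic of weight $a$ if and only if it has local crystalline lifts of Hodge type $a$.
\end{ithm}

\noindent\textbf{Relation to other work.}
In dimension two, reducible lifts in the Hodge types of Serre weights are due to Gee, Liu and Savitt \cite{GLS1,GLS2}, and to Wang \cite{Wan} for $p=2$. After \cite{Gao1,Gao2}, the closest result is that of Bartlett \cite[Cor.~7.1.3]{Bar1}. It treats unramified $K$, weights in $[0,p]$, and cyclotomic-free $\rb$; see also \cite{Bar2} for potential diagonalizability in that range. The recent papers \cite{BLL,PY} study crystalline deformation spaces over ramified fields, with a view to automorphy lifting and the Breuil--M\'ezard conjecture.

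In arbitrary weight, Bhatt, Gee and Kisin \cite{BGK} constrain the inertial weights of reductions. The congruence in our definition of a weak model is a form of an earlier result of Gee and Kisin (see \cite{Pha}). Theorem \ref{A} concerns the extension classes, which these constraints do not see. For sufficiently generic representations, modularity of extremal Serre weights in all alcoves is proved in \cite{LLLM} by means of tame types.

\smallskip\noindent\textbf{Strategy of the proofs.}
For Theorem \ref{A} we compare dimensions of spaces of extensions in characteristics $p$ and $0$, as in \cite{GLS1,Gao1,Bar1}. The new step is a sharp upper bound in characteristic $p$ for large weights. We expand an extension class along Frobenius orbits of monomials (compare the Artin--Schreier calculations of \cite{CEGM}) and read off linear conditions from the Galois action. If there were too few conditions, we could build a weak model that is not a model.

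For Theorem \ref{C} we extend the structure theorem of \cite{GLS1,GLS2} to weights up to $p^n$. We then construct crystalline lifts by successive approximation, in the spirit of Wach \cite{Wac}. The same construction gives counterexamples outside the admissible range. In one boundary case there is an obstruction, which we remove by moving in a family, an idea taken from Emerton and Gee \cite{EG}. That $q$ should replace $p$ for weights concentrated at one embedding is already visible in \cite{FL}.

\smallskip\noindent\textbf{Plan of the paper.}
Section 1 sets up the semilinear algebra. Sections 2 and 3 prepare for Theorem \ref{A}, and Sections 4 and 5 for Theorem \ref{C}. The local theorems are proved in Section 6 and applied in Section 7.

\smallskip\noindent\textbf{Notation.}
The cyclotomic character has weight $-1$; by duality, the results do not depend on this choice. Let $W=W(k)$, let $\pi$ be a uniformizer of $K$, and let $E\in W[u]$ be its minimal polynomial. Let $\mathbf C$ be the completion of $\overline K$. Fix $\pi^\flat=(\pi^{1/p^n})_n\in\mathbf C^\flat$, let $K_\infty=\bigcup K(\pi^{1/p^n})$, and put $G_\infty=G_{K_\infty}$. We write $v$ both for the valuation of $\mathbf C^\flat$ with $v(\pi^\flat)=1$ and for the $u$-adic valuation. The valuation of a matrix is the least valuation of an entry.

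Number the embeddings $\sigma_s:W\to\cO$ so that $\sigma_s\varphi=\sigma_{s-1}$. Write $\kappa\mid s$ if $\kappa$ extends $\sigma_s$, and put $\pi_\kappa=\kappa(\pi)$ and $t_\kappa=u-\pi_\kappa$. We define $\omega_s$ as above, using any $\kappa\mid s$. For $\mu\in\Z^d$ put $t^\mu=\diag(t^{\mu_1},\dots,t^{\mu_d})$, and let $\cB$ be the group of invertible upper triangular matrices. For a crystalline $L$-representation $V$ we have \cite[Prop.~1.24]{Nek1}
\begin{equation}\label{BK}
\dim H^1_f(G_K,V)-\dim H^0(G_K,V)=\#\{\text{negative labelled weights of }V\},
\end{equation}
and $H^1_f$ is right exact on crystalline representations.

\section{Kisin modules and stratifications with coefficients}

\subsection{$F$-crystals}
Let $\fS=W[[u]]$, with $\varphi(u)=u^p$. Let $\fS^{(m)}$ be the $(m+1)$-fold coproduct of the prism $(\fS,E)$ over $\cO_K$. It is the $(p,E(u_0))$-adic completion of the quotient of the $\delta$-ring $W[u_0,\dots,u_m]\{z_1,\dots,z_m\}$ by the $\delta$-ideal generated by the elements $E(u_0)z_i-(u_i-u_0)$. Here $\delta(u_i)=0$, the $z_i$ are free $\delta$-variables, and $\varphi(x)=x^p+p\delta(x)$. The ring $\fS^{(m)}$ is flat over $\fS$ through each $u_i$, and $E(u_i)/E(u_0)$ is a unit; see \cite[Prop.~3.13]{BS1} and \cite{BS2,DL}. Put $D=\fS^{(1)}$, $u=u_0$ and $z=z_1$. Then $D=\fS\oplus J$, where $J$ is the closed ideal generated by the $\delta^l(z)$, $l\ge0$.

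Let $A$ be $\F$ or a power series ring over $\cO$ in finitely many variables, with maximal ideal $\fm$. A subscript $A$ denotes the completed tensor product with $A$ over $\Z_p$. Everything splits into components indexed by $s\in\Z/f$, and $\varphi$ maps component $s-1$ to component $s$. By flatness, a distinguished polynomial $P\in\cO[u]$ is a non-zero-divisor in $D_{A,s}$. If $A\neq\F$, then $D_{A,s}/P$ is $p$-torsion free, so
\begin{equation}\label{coprime}
\text{a polynomial in $\cO[u]$ coprime to $P$ is a non-zero-divisor in }D_{A,s}/P.
\end{equation}
For $\kappa\mid s$, the ratio $t_\kappa(u_1)/t_\kappa(u_0)$ is a unit of $D_{A,s}$.

A \emph{stratification} is a matrix $\eps\in1+M_d(J_A)$ with $\eps(u_0,u_2)=\eps(u_0,u_1)\eps(u_1,u_2)$ over $\fS^{(2)}_A$. We use the same word for a single component. For a matrix $X$ in the variable $u$, put
\[X*\eps=X(u_0)\,\eps\,X(u_1)^{-1}.\]
This is again a stratification whenever its entries are integral. An \emph{$F$-crystal} over $A$ is a free $\fS_A$-module $\fM$ described, in a basis $\mathbf e$, by a Frobenius $\varphi(\mathbf e)=\mathbf eC$ with $C\in\GL_d(\fS_A[1/E])$ and a stratification $\eps$ such that
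\[\eps_s=C_s*\varphi(\eps_{s-1}).\]
In the basis $\mathbf eX^{-1}$ the stratification is $X*\eps$. We write $\varphi^*\fM$ for the span of $\varphi(\mathbf e)$ in $\fM[1/E]$.

For $g\in G_K$ let $\iota_g:D\to W(\cO_{\mathbf C^\flat})$ be the map of prisms sending $u_0$ to $[\pi^\flat]$ and $u_1$ to $g[\pi^\flat]$. The rule $g(\mathbf e)=\mathbf e\,\iota_g(\eps)$ makes
\[T(\fM)=\varprojlim_i\bigl(\fM/\fm^i\otimes_{\fS}W(\mathbf C^\flat)\bigr)^{\varphi=1}\]
a continuous representation of $G_K$, free of rank $d$ over $A$. The functor $T$ is exact and commutes with change of coefficients.

\begin{thm}[Bhatt--Scholze, Kisin]\label{cite}\hfill
\begin{enumerate}
\item The functor $T$ is an equivalence from $F$-crystals over $\cO$ to stable $\cO$-lattices in crystalline representations.
\item Its inverse is exact after inverting $p$. For $\kappa\mid s$, the elementary divisors of $C_s$ at the prime $t_\kappa$ are the $t_\kappa^r$ with $r\in\HT_\kappa(T(\fM))$.
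\item Over $\F$, the analogous objects with $u$ inverted are equivalent to $\F$-representations of $G_K$. Forgetting $\eps$ corresponds to restriction to $G_\infty$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Thm.~5.6]{BS2}. The underlying module is the one constructed by Kisin \cite[\S7]{BS2}, so (2) follows from \cite[\S\S1.2--1.3]{Kis1}. Part (3) is contained in \cite[\S3]{BS2}. In rank one over $\F$ we can arrange $C_s=\lambda_su^{\nu_s}$ with $\lambda_s\in\F^\times$, and then
\[T(\fM)|_{I_K}=\prod_s\omega_s^{\nu_s}=\omega_0^{\sum_{s=1}^fp^{f-s}\nu_s}.\]

\subsection{Two lemmas on the ring $D$}
Put $\theta_n=(e+p-1)(p^n-1)/(p-1)$. Estimates of the following kind appear in \cite{DL}.

\begin{lemma}\label{frob}
We have $\varphi(J)\subset ED$ and $\varphi^n(J)\subset(p,u^{\theta_n})J$. Every element of $\iota_g(J)$ has valuation at least $\theta_1/(p-1)$ modulo $p$.
\end{lemma}

\begin{proof}
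Let $\mathfrak b=E\cdot(p,u)^{p-1}D$ and $J_l=(z,\dots,\delta^lz)$. We show by induction that $\varphi(\delta^lz)\in\mathfrak bJ_{l+1}$. Applying $\delta$ to $Ez=u_1-u_0$ gives
\[\delta(E)\varphi(z)+E^p\delta(z)=\sum_{0<i<p}\frac1p\binom pi u^{p-i}(Ez)^i,\]
and $\delta(E)$ is a unit. This is the case $l=0$. Next write $\varphi(\delta^lz)=\sum_{i\le l+1}b_i\delta^iz$ with $b_i\in\mathfrak b$, and apply $\delta$. The rule $\delta(by)=b^p\delta(y)+\delta(b)\varphi(y)$ and the inductive hypothesis give
\[\varphi(\delta^{l+1}z)\equiv\delta(b_{l+1})\varphi(\delta^{l+1}z)\pmod{\mathfrak bJ_{l+2}}.\]
Since $\mathfrak b\subset(p,u)^2D$, we have $\delta(b_{l+1})\in(p,u)D$. So $1-\delta(b_{l+1})$ is a unit, which completes the induction.

The ideals $ED$ and $(p,u^{\theta_1})J$ are closed, so they contain $\varphi(J)$. Iteration gives the second inclusion. Finally, the infimum $m$ of the valuations in question satisfies $pm\ge\theta_1+m$.
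\end{proof}

\begin{lemma}\label{maps}
Let $B$ be a $p$-torsion free, $p$-adically complete $W$-algebra, and $\fa$ an ideal with $\fa^p\subset p\fa$. Let $x_0,\dots,x_m\in B$ be nilpotent modulo $p$, and let $E_l$ be the image of $\varphi^l(E)$ under $u\mapsto x_0$. Suppose that
\[x_i^{p^l}-x_0^{p^l}=E_lw_{i,l}\quad\text{with }w_{i,l}\in p^l\fa\qquad(1\le i\le m,\ l\ge0).\]
Then there is a $W$-algebra map $\fS^{(m)}\to B$ with $u_i\mapsto x_i$ and $\varphi^l(z_i)\mapsto w_{i,l}$. For $m=1$ it sends $J$ into the closure of $\fa$. If the $E_l$ are non-zero-divisors, it is the only $W$-algebra map with $u_i\mapsto x_i$.
\end{lemma}

\begin{proof}
After inverting $p$, the free $\delta$-ring is a polynomial ring in the $\varphi^l(z_i)$. So the formulas define a map to $B[1/p]$ that kills the relations. Integrally, the free $\delta$-ring is generated by the Witt components $z_{i,l}$, defined by $\varphi^l(z_i)=\sum_{j\le l}p^jz_{i,j}^{p^{l-j}}$. Since $\fa^{p^j}\subset p^j\fa$, induction on $l$ shows that each $z_{i,l}$ maps into $\fa$. The map extends to the completion because $E_0$ is nilpotent modulo $p$. If the $E_l$ are non-zero-divisors, the relations force the images of the $\varphi^l(z_i)$.
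\end{proof}

\section{Weak models of upper triangular reductions}

In this section and the next, $K$ is unramified and $p>2$. Let $\fM$ be the $F$-crystal of $\rho$, and fix a stable complete flag in $\rb$. By Theorem \ref{cite}(3), $M=\fM/\varpi$ has a basis compatible with the flag in which $\overline C$ and $\overline\eps$ are upper triangular. The \emph{exponents} $\nu_{s,i}$ of $M$ are the valuations of the diagonal entries of $\overline C_s$.

\begin{prop}\label{weak}
The exponents of $M$ form a weak model. If they form a model, then $\overline C_s\in\cB(\F[[u]])\,u^{\nu_s}\,\cB(\F[[u]])$ for all $s$.
\end{prop}

\begin{proof}
Fix $s$, put $t=t_{\kappa_s}$, and let $\mu_1\le\dots\le\mu_d$ be the weights at $\kappa_s$. Every $j\times j$ minor of $C_s$ lies in $t^{\mu_1+\dots+\mu_j}\cO[[u]]$. Reducing the principal minors shows that any $j$ entries of $\nu_s$ have sum at least $\mu_1+\dots+\mu_j$, with equality for $j=d$. These inequalities define the convex hull of the orderings of $\mu$.

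Lemma \ref{maps} gives a map $D_{\cO,s}\to\cO[\tau]/\tau^2$ with $u_0,u_1\mapsto\pi_{\kappa_s}$ and $z\mapsto\tau$. Let $1+\tau\Theta$ be the image of $\eps_s$. Write $C_s=Xt^\mu Y$ with $X,Y$ invertible over $\cO[[u]]_{(t)}$, and localize $D_{\cO,s}$ accordingly. Then $\eta=Y*\varphi(\eps_{s-1})$ is congruent to $1$ modulo $t$ by Lemma \ref{frob}, and
\[(X^{-1}*\eps_s)_{ij}=t^{\mu_i-\mu_j}\eta_{ij}(1+z)^{-\mu_j}.\]
So $\Theta$ is conjugate to a triangular matrix with diagonal $-\mu$. The same computation in rank one over $\F$ shows that the triangular matrix $\overline\Theta$ has diagonal $-\nu_s$. Comparing characteristic polynomials gives the congruence.

Suppose that $\nu_s$ is an ordering of $\mu$, and choose $i$ with $\nu_{s,i}=\mu_1$. The $(i,i)$ entry of $\overline C_s$ divides every entry. We can therefore clear the rest of its row and column by upper triangular operations, without changing the diagonal. The complementary matrix satisfies the bounds on minors for $\mu_2,\dots,\mu_d$, and we conclude by induction.
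\end{proof}

The last paragraph works over any discrete valuation ring.

Let $r=(r_s)_{s\in\Z/f}$ be integers prime to $p$, and let $b_s\in(0,p)$ be the residue of $-r_s$. The \emph{orbit} of $s$ is the sequence $(l_n)_{n\ge s}$ given by
\[l_s=b_s,\qquad l_n=pl_{n-1}-r_n.\]
Thus $l_n\equiv-r_n\not\equiv0\pmod p$. We say that $s$ \emph{escapes} if its orbit has a negative term. Call $r$ \emph{good} if no $s$ with $r_s<0$ escapes, and at least one $s$ does not escape.

\begin{lemma}\label{good}
Suppose that the weights at each embedding are distinct modulo $p$, that \textup{(M)} holds, and that $\nu$ is a model. Then $r=(\nu_{s,j}-\nu_{s,i})_s$ is good for all $i\ne j$.
\end{lemma}

\begin{proof}
Suppose not. If some $a$ with $r_a<0$ escapes, put $I=\{a\}$. Otherwise every $s$ escapes, and we put $I=\Z/f$. Cut the orbit of each element of $I$ just before its first negative term. Let $\ell_s$ be the largest remaining term whose index is congruent to $s$ modulo $f$, or $0$ if there is none. We claim that
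\[p\ell_{s-1}-\max(r_s,0)\le\ell_s\le p\ell_{s-1}+\max(-r_s,0).\]
The first inequality is clear if $\ell_{s-1}=0$, and otherwise follows from the recursion. For the second, only the initial terms $b_s$ need checking. In the first case $b_a\le-r_a$, and in the second $b_s<p\le p\ell_{s-1}$.

So $m_s=p\ell_{s-1}-\ell_s$ lies between $0$ and $r_s$, and is congruent to $0$ or $r_s$ modulo $p$. Also $\prod\omega_s^{m_s}=1$. Replacing $(\nu_{s,i},\nu_{s,j})$ by $(\nu_{s,i}+m_s,\nu_{s,j}-m_s)$ therefore gives a weak model. By (M), $m_s\in\{0,r_s\}$ for all $s$.

If $\ell_{s-1}>0$, then $m_s\ne0$, because $\ell_s$ is not a positive multiple of $p$. Hence $\ell_s=p\ell_{s-1}-r_s$, and this is again positive. So an orbit that attains some $\ell_s$ stays positive for ever, a contradiction.
\end{proof}

\begin{rem}\label{example}
Let $K=\Q_p$ and $p\ge5$. There is an irreducible crystalline representation with weights $0$ and $1-2p$ whose reduction consists of an unramified character and an unramified twist of the cyclotomic character \cite[Thm.~5.2.1]{Ber}. By Ribet's lemma, some lattice has non-split reduction $\rb$ with unramified subobject. This $\rb$ is cyclotomic-free and has a unique model. In an upper triangular lift with the same weights the subobject would have weight $0$. By \eqref{BK} the lift would split, and it would do so integrally because the two residual characters differ. So there is no such lift.
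\end{rem}

\section{Extension classes in arbitrary weight}

Let $A=\cO$ or $\F$. An $F$-crystal $H$ with a basis is \emph{strict with exponents $\nu$} if $\eps$ is upper triangular and $C_s\in\cB(A[[u]])E^{\nu_s}\cB(A[[u]])$ for all $s$. Then
\[H^+=H+\varphi^*H\]
is free. Its formation commutes with reduction modulo $\varpi$ and with passage to the subquotients of the standard flag.

Let $Z(H)$ be the $A$-module of pairs $(x,y)$, with $x\in H^+$ and $y\in J_A^d$, for which $\smat{C&x\\0&1}$ and $\smat{\eps&y\\0&1}$ define an $F$-crystal. These are exactly the strict extensions of the unit object by $H$, since
\[\smat{1&a\\0&1}\smat{C&0\\0&1}\smat{1&b\\0&1}=\smat{C&a+Cb\\0&1}.\]
Changing the last basis vector gives a linear map $\partial:H\to Z(H)$, whose first component is $\varphi-1$. Over $\F$ we put $\ind H=\dim\coker\partial-\dim\ker\partial$.

\begin{prop}\label{rankone}
Let $H$ have rank one over $\F$ and exponents $-r$, where $r$ is good. Then $\ind H\le\#\{s:r_s>0\}$.
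\end{prop}

\begin{proof}
Write $\varphi(e_{s-1})=\lambda_su^{-r_s}e_s$. Define $\alpha_s\in\frac1{q-1}\Z$ by $\alpha_s=p\alpha_{s-1}+r_s$, and put
\[c=\frac p{p-1},\qquad a_s=\alpha_s+c,\qquad\text{so that}\quad a_s=pa_{s-1}+r_s-p.\]
Fix $u^{1/(q-1)}\in\mathbf C^\flat$. We measure valuations in $H\otimes\mathbf C^\flat$ with respect to the generators $\mathbf f_s=u^{-\alpha_s}e_s$, which satisfy $\varphi(\mathbf f_{s-1})=\lambda_s\mathbf f_s$. The $\overline k$-span of $T(H)$ is $\prod_s(\overline k\otimes_k\F)\mathbf f_s$, and a non-zero element of $T(H)$ has valuation $0$ in every component. For $(x,y)\in Z(H)$ and $g\in G_K$, the element $y_g=\iota_g(y)$ of $H\otimes\mathbf C^\flat$ satisfies
\begin{equation}\label{galois}
(\varphi-1)y_g=(g-1)x,\qquad v(y_{g,s})\ge a_s.
\end{equation}
The inequality comes from Lemma \ref{frob}.

\emph{Step 1: $x$ determines $y$.}
Suppose that $x=0$ and $y\neq0$. By Theorem \ref{cite}(3), $g\mapsto y_g$ is a non-zero cocycle with values in $T(H)$, and it vanishes on $G_\infty$. It is not a coboundary, because a mod $p$ character trivial on $G_\infty$ is trivial. For a character, restriction to $G_\infty$ is injective on $H^1$ unless the character is cyclotomic \cite[Lem.~5.4.2]{GLS2}. So $T(H)$ is cyclotomic, which gives $a_s\in\Z$. By \eqref{galois}, $a_s\le0$. Since $-a_s\equiv-r_s\pmod p$, we get $b_s\le-a_s<-\alpha_s$. The orbit of $s$ is $l_{s+n}=p^n(b_s+\alpha_s)-\alpha_{s+n}$, so every $s$ escapes. This contradicts goodness.

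We may thus regard $Z(H)$ as a subspace of $H^+$. The map $\varphi-1$ is bijective on $u^NH$ for large $N$. Hence for $\varphi-1:H\to H^+$ we have $\dim\coker-\dim\ker=\dim H^+/H=\sum_s\max(r_s,0)$. It remains to find $\sum_s\max(r_s-1,0)$ independent linear forms on $H^+$ that vanish on $Z(H)$.

\emph{Step 2: conditions imposed by the Galois action.}
Call $m=u^\beta\mathbf f_s$, with $\beta\in\alpha_s+\Z$, a \emph{primitive monomial} if $\beta$ is a $p$-adic unit. Each monomial with non-zero exponent is a scalar multiple of $\varphi^n(m)$ for a unique primitive $m$ and $n\ge0$. Write
\[x=x^0+\sum_{m,n}x_{m,n}\varphi^n(m),\qquad S_{m,n}=\sum_{i\le n}x_{m,i},\]
where $x^0$ has exponent $0$.

We claim that if $x\in Z(H)$ and $m$ has exponent $\beta<-c$, then $S_{m,n}=0$ for large $n$. Over a tame extension $K'/K$, the extension of characters attached to $x$ cuts out an elementary abelian $p$-extension. Units of $K'$ of level greater than $c\,e(K'/K)$ are $p$-th powers. So the ramification groups $G_K^w$ act trivially for $w>c$. The Herbrand function of $K_\infty/K$ is the identity on $[0,c]$. By \cite[\S3.3]{Win}, the same bound therefore holds for the ramification groups of $G_\infty=G_{k((u))}$. On this group the extension is the Artin--Schreier class of $x$. If the claim failed, that class would have a ramification break at least $-\beta>c$. This proves the claim.

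Choose $\tau$ in wild inertia with $\tau(\pi^\flat)=\zeta\pi^\flat$, where $\zeta$ generates $\Z_p(1)$. Then $\tau$ fixes each $\mathbf f_s$, and $\xi_m=(\tau-1)m=(\zeta^\beta-1)m$ has valuation $\beta+c$. This number is a $p$-adic unit. By the claim, the series
\[y'=-\sum_{m,n}S_{m,n}\,\varphi^n(\xi_m)\]
converges. It satisfies $(\varphi-1)y'=(\tau-1)x$, so $y_\tau-y'\in T(H)$. In each component, the valuations $p^n(\beta+c)$ of the terms of $y'$ are distinct and non-zero. Hence \eqref{galois} gives, for $m=u^\beta\mathbf f_s$,
\begin{equation}\label{vanish}
S_{m,n}=0\quad\text{whenever}\quad p^n(\beta+c)<a_{s+n}.
\end{equation}

\emph{Step 3: counting the conditions.}
Fix $s$ and $j$ with $1\le j<r_s$. Put $\gamma=a_s-j$, and let $n\le\infty$ be its $p$-adic valuation. For $0\le i\le n$ put $d_i=p^{-i}\gamma-a_{s-i}$. Then
\[d_0=-j,\qquad d_i=p(d_{i+1}+1)-r_{s-i}.\]
The $d_i$ lie in $\Z[1/p]\cap\Z_{(p)}=\Z$. We claim that $d_i\ge0$ for $1\le i\le n$. For $i=1$ this follows from $p(d_1+1)=r_s-j>0$. Suppose that $d_i\ge0>d_{i+1}$. The recursion gives $r_{s-i}<0$ and $d_i\ge b_{s-i}$. So the orbit of $s-i$ is bounded above, term by term, by $d_i,d_{i-1},\dots,d_0$. As $d_0<0$, the index $s-i$ escapes, contrary to goodness.

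It follows that $n$ is finite, since $\gamma=0$ would give $d_f=d_0<0$. Let $m$ be the primitive monomial in component $s-n$ with exponent $\beta=p^{-n}\gamma-c=\alpha_{s-n}+d_n$. It lies in $H^+$, because $d_n\ge0$ if $n\ge1$, and $d_0>-r_s$. By \eqref{vanish}, $S_{m,n}$ vanishes on $Z(H)$. Moreover $n$ is the least index at which the inequality in \eqref{vanish} holds for $m$. So $m$ determines $(s,j)$, and the forms $S_{m,n}$ obtained in this way are independent on $H^+$.
\end{proof}

\begin{prop}\label{surj}
Let $\fH$ be strict over $\cO$ with exponents $\nu$, and suppose that $(-\nu_{s,i})_s$ is good for each $i$. Let $H=\fH/\varpi$. Then $Z(\fH)\to Z(H)$ is surjective.
\end{prop}

\begin{proof}
Let $N$ be the number of negative $\nu_{s,i}$. For a step $H_1\subset H$ of the flag, the sequence $0\to Z(H_1)\to Z(H)\to Z(H/H_1)$ is exact. Thus $\ind H\le\ind H_1+\ind H/H_1$, and Proposition \ref{rankone} gives $\ind H\le N$.

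Put $T=T(\fH)$. By Theorem \ref{cite}(1), the kernel of $\partial:\fH\to Z(\fH)$ is $H^0(G_K,T)$, and its cokernel embeds in $H^1_f(G_K,T)$. We check that the embedding has finite index. By Theorem \ref{cite}(2), a crystalline class is represented after inverting $p$ by a pair $(x,y)$ with $x\in\fH[1/pE]$. The weights of the extension are those of $T$ together with $0$. So the last paragraph of the proof of Proposition \ref{weak} applies to $\smat{C&x\\0&1}$ localized at $E$, and shows that $x\in\fH^+[1/p]$. A power of $p$ times $(x,y)$ then lies in $Z(\fH)$.

By \eqref{BK}, $\fH\to Z(\fH)$ is therefore a map of torsion-free modules whose cokernel and kernel are finitely generated, with ranks differing by $N$. Its reduction $H\to Z(\fH)/\varpi$ has $\dim\coker-\dim\ker=N$. The map $Z(\fH)/\varpi\to Z(H)$ is injective, since a pair that reduces to zero can be divided by $\varpi$. Its cokernel has dimension $\ind H-N\le0$.
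\end{proof}

\section{Shapes of Kisin modules in the admissible range}

From now on $K$ and $p$ are arbitrary, unless stated otherwise. Let $A$ be a power series ring over $\cO$. A matrix-valued function $Y$ of a stratification is \emph{contracting} if, for all $i\ge0$, the congruence $\eps\equiv\eps'$ modulo $(\fm,u)^i$ implies $Y(\eps)\equiv Y(\eps')$ modulo $\fm^{i+1}$.

\begin{lemma}\label{triv}
Let $\kappa\mid s$, $t=t_\kappa$, $n\ge1$ and $1\le r\le p^n$. There is an $A$-algebra map $D_{A,s-n}\to A[u]/t^r$ sending $u_0$ to $\pi_\kappa^{p^n}$, $u_1$ to $u^{p^n}$, and $J$ into $(\pi_\kappa^{p^n-r+1}t)$. Let $Y(\eps)$ be the image of a stratification $\eps$, written with polynomial entries of degree less than $r$. Then $Y$ is contracting, $Y(\eps)\equiv1\pmod\varpi$, and
\[Y(\eps)*\varphi^n(\eps)\equiv1\pmod{t^r}.\]
\end{lemma}

\begin{proof}
Let $B$ be $\cO[u]/t^r$ or $D_{\cO,s}/t^r$, viewed as a $W$-algebra through $\sigma_{s-n}$. The ideal $\fa=\pi_\kappa^{p^n-r+1}(pt,t^{p^{n-1}})$ satisfies $\fa^p\subset p\fa$. The binomial coefficient $\binom{p^{n+l}}i$ has $p$-adic valuation $n+l-v_p(i)$. So for $y\in\pi_\kappa+tB$,
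\[y^{p^{n+l}}-\pi_\kappa^{p^{n+l}}\in p^{l+1}\fa.\]
In particular $y^{ep^{n+l}}\in p\pi_\kappa B$. Now take $x_i=y_i^{p^n}$ with $y_i\in\pi_\kappa+tB$. Each $E_l$ is $p$ times a unit, because $E$ is Eisenstein. So Lemma \ref{maps} gives a unique map $\fS^{(m)}\to B$ with $u_i\mapsto x_i$. Extend it $A$-linearly, and write $\eps[y_0,y_1]$ for the image of $\eps$.

By uniqueness, these matrices are functorial in $B$ and satisfy the cocycle identity, and $\eps[u_0,u_1]\equiv\varphi^n(\eps)$. We have $Y=\eps[\pi_\kappa,u]$, and the required congruence is $\eps[\pi_\kappa,u_0]\,\eps[u_0,u_1]=\eps[\pi_\kappa,u_1]$. The other assertions follow from the images of $u_0$ and $J$.
\end{proof}

Fix an admissible family $(h_\kappa)$, which we may take to be non-zero. Let $\Sigma$ be the set of $s$ such that $h_\kappa\ne0$ for some $\kappa\mid s$, and renumber so that $0\in\Sigma$. For $s\in\Sigma$ let $n_s\ge1$ be least with $s-n_s\in\Sigma$. After increasing the $h_\kappa$, we can list the embeddings above $s\in\Sigma$ as $\kappa_{s,1},\dots,\kappa_{s,e}$, with bounds
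\[h_{s,1}=p^{n_s},\qquad h_{s,2}=\dots=h_{s,e}=1.\]
Put $t_{s,j}=t_{\kappa_{s,j}}$ and $h_s=\sum_{\kappa\mid s}h_\kappa$. A telescoping sum gives
\begin{equation}\label{height}
\sum_{s=1}^fp^{f-s}h_s=q-1+e\sum_{s\in\Sigma,\ 1\le s\le f}p^{f-s}\le\theta_f,
\end{equation}
with equality only if $\Sigma=\Z/f$.

Let $\fM$ be an $F$-crystal over $\cO$ with weights in $[0,h_\kappa]$, and put $M=\fM/\varpi$. Then $u^{h_s}M_s\subset(\varphi^*M)_s\subset M_s$, and the same holds for saturated $\varphi$-stable submodules and their quotients. Call such a module \emph{\'etale} if the second inclusion is an equality for all $s$, and \emph{multiplicative} if the first is.

We use the standard filtration $M^1\subset M^2\subset M^3=M$; compare \cite[Prop.~1.2.11]{Kis2}. The span $M^1$ of $\bigcap_n\varphi^n(M)$ is \'etale, and lifts the part of $M/uM$ on which $\varphi$ is bijective. The same construction for the dual module, with matrices $u^{h_s}\,{}^tC_s^{-1}$, gives the multiplicative quotient $M/M^2$. We have $M^1\subset M^2$ because an \'etale module has no non-zero map to a multiplicative one. The functors $M\mapsto M^b$ are exact, as can be checked modulo $u$.

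Let $0=F_0\subset F_1\subset\dots\subset F_m=M$ be a flag of saturated $\varphi$-stable submodules. By exactness, $M$ has a basis labelled by pairs $(a,b)$ such that $F_a\cap M^b$ is spanned by the vectors with labels at most $(a,b)$ in the product order. Call a labelled basis of $M_s[1/u]$ \emph{adapted} if it has this property after inverting $u$. Adapted bases differ by elements of the group
\[\cG=\{X\in\GL_d:\ X_{ij}=0\text{ unless }\operatorname{label}(i)\le\operatorname{label}(j)\}.\]

\begin{prop}\label{shape}
The module $M$ has an adapted basis in which $\overline C_s=1$ for $s\notin\Sigma$, and
\[\overline C_s=X_s\,u^{\mu_{s,e}}g_{s,e}\cdots u^{\mu_{s,1}}g_{s,1}\qquad(s\in\Sigma).\]
Here $g_{s,j}\in\cG(\F)$, $X_s\in\cG(\F[[u]])$, and $\mu_{s,j}$ is an ordering of the weights at $\kappa_{s,j}$.
\end{prop}

\begin{proof}
\emph{Step 1: a chain of lattices.}
For $s\notin\Sigma$ the matrix $C_s$ is invertible, so we may take $C_s=1$. Let $s\in\Sigma$. Put $\fM_{s,0}=(\varphi^*\fM)_s$, and let $\fM_{s,j}/\fM_{s,0}$ be the part of $\fM_s/\fM_{s,0}$ killed by a power of $t_{s,1}\cdots t_{s,j}$. All quotients in this chain are $\cO$-free, so the $\fM_{s,j}$ are free over $\cO[[u]]$. They reduce to lattices $M_{s,0}\subset\dots\subset M_{s,e}=M_s$.

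Say that a lattice is \emph{graded} for a basis $\mathbf b$ if it has a basis $\mathbf bgu^{-\mu}$ with $g\in\GL_d(\F)$; we call $\mu$ its type. Equivalently, it consists of the series $\sum u^{-i}x_i$ with $x_i\in\mathrm{Fil}^i$, for a decreasing filtration of the $\F$-span of $\mathbf b$. For $j\ge2$ we have $uM_{s,j}\subset M_{s,j-1}$. So $M_{s,j}$ is graded for every basis of $M_{s,j-1}$, and its type is $\HT_{\kappa_{s,j}}$.

\emph{Step 2: the first lattice.}
Put $n=n_s$, $r=p^n$, $\kappa=\kappa_{s,1}$ and $t=t_\kappa$. We show that $M_{s,1}$ is graded of type $\HT_\kappa$ for $\varphi^n(\mathbf e)$, where $\mathbf e$ is any basis of $M_{s-n}$. Lift $\mathbf e$ to $\fM_{s-n}$. By Lemma \ref{triv}, the basis $\mathbf b=\varphi^n(\mathbf e)Y(\eps_{s-n})^{-1}$ of $\fM_{s,0}$ has stratification congruent to $1$ modulo $t^r$. Use it to view $\Lambda=t^r\fM_{s,1}/t^r\fM_{s,0}$ as an $\cO$-saturated submodule of $B^d$, where $B=\cO[t]/t^r$.

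Let $\mathbf bN$ be a basis of $\bigl(\prod_jt_{s,j}^{h_{s,j}}\bigr)\fM_s$. The columns of $N$ span $\Lambda[1/p]$. The stratification $\eps'$ in this basis is integral and invertible, and $N(u_0)\eps'\equiv N(u_1)$ modulo $t^r$. For large $l$, Lemma \ref{maps} with $\fa=pB$ gives a map $D_{\cO,s}\to B$ with
\[u_0\mapsto\pi_\kappa+t,\qquad u_1\mapsto\pi_\kappa+(1+p^l)t.\]
Indeed $x_1^{p^i}-x_0^{p^i}\in p^{l+i}tB$, while $E_0/t$ and the $E_i$ with $i\ge1$ divide a fixed power of $p$. Hence $\Lambda[1/p]$ is stable under $t\mapsto(1+p^l)t$. It follows that $\Lambda=\bigoplus_{i<r}t^i\Lambda_i$ for direct summands $\Lambda_0\subset\Lambda_1\subset\cdots$ of $\cO^d$. So $\fM_{s,1}$ has a basis $\mathbf bgt^{-\mu}$ with $g\in\GL_d(\cO)$. Here $\mu$ is an ordering of $\HT_\kappa$, by Theorem \ref{cite}(2). Now reduce modulo $\varpi$.

\emph{Step 3: choosing $g$ in $\cG$.}
Suppose that $M_{s,j}$ is graded for an adapted basis $\mathbf b$ of $M_{s,j-1}$. Let $V_{a,b}$ be the $\F$-span of the vectors with labels at most $(a,b)$. On subquotients of $V_{m,3}$, the induced filtration describes the induced lattice. On an \'etale subquotient of $M$ all lattices of the chain agree. On a multiplicative one, the $j$-th step must be multiplication by $u^{-h_{s,j}}$. So the induced filtration on $(V_{a,1}+V_{a-1,2})/V_{a-1,2}$ is concentrated in degree $0$, and that on $V_{a,3}/V_{a,2}$ in the top degree $h_{s,j}$.

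Keep the vectors labelled $(a,1)$. Extend their images to a basis splitting the filtration of $V_{a,2}/V_{a-1,2}$, and lift the new vectors to $V_{a,2}$ in the same degrees. Finally, move each vector labelled $(a,3)$ into $\mathrm{Fil}^{h_{s,j}}$ by adding an element of $V_{a,2}$. The resulting basis is adapted and splits the filtration. So we can take $g\in\cG(\F)$.

\emph{Step 4.}
Start with an adapted basis $\mathbf e_0$ of $M_0$, and go through $s=1,\dots,f$. If $s\notin\Sigma$, put $\mathbf e_s=\varphi(\mathbf e_{s-1})$. If $s\in\Sigma$, apply Step 3 for $j=1,\dots,e$, starting from $\varphi^{n_s}(\mathbf e_{s-n_s})$, to get an adapted basis $\mathbf e_s$ of $M_s$. This gives the formula with $X_s=1$ for $s<f$ and $\mathbf e_f=\mathbf e_0X_f$.
\end{proof}

\section{Construction of stratifications}

For a positive multiple $n$ of $f$, let $\Phi_n=C_n\varphi(C_{n-1})\cdots\varphi^{n-1}(C_1)$ be the matrix of $\varphi^n$ on component $0$. Call a family $(\overline C_s)$ over $\F$ \emph{small} if, for some such $n$,
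\[v(\overline\Phi_n)+v(\overline\Phi_n^{-1})+\theta_n>0.\]
By Lemma \ref{frob}, a matrix $Z$ over $J_{\F,0}$ vanishes if
\begin{equation}\label{zero}
Z=\Phi(u_0)\varphi^n(Z)\Phi'(u_1)^{-1}\quad\text{with}\quad v(\Phi)+v(\Phi'^{-1})+\theta_n>0.
\end{equation}
So a small family has at most one compatible stratification.

Let $A$ be a power series ring over $\cO$, and let $\cG$ be $\GL_d$ or a group as in Section 4. Let $\mathcal Z_s$ be the set of stratifications in $\cG(D_{A,s})$.

\begin{prop}\label{fixed}
For $1\le s\le f$, suppose given an index $0\le s'<s$ and a contracting function $C_s:\mathcal Z_{s'}\to M_d(A[[u]])\cap\cG(A[[u]][1/E])$. Suppose that the reduction $(\overline C_s)$ modulo $\fm$ is small, and that for every $\eps_0\in\mathcal Z_0$ the recursion
\[\eps_s=C_s(\eps_{s'})*\varphi(\eps_{s-1})\]
produces integral matrices. Then exactly one $\eps_0\in\mathcal Z_0$ satisfies $\eps_f=\eps_0$. It defines an $F$-crystal over $A$.
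\end{prop}

\begin{proof}
For a large integer $N$, let $v_N(x)$ be the largest $c$ such that $x\in\sum_{Ni+j\ge c}\fm^iu^jD_A$. Then $v_N(xy)\ge v_N(x)+v_N(y)$, and neither $\varphi$ nor the substitution $u\mapsto u_1$ decreases $v_N$. By flatness, multiplication by a distinguished polynomial of degree $j<N$ adds exactly $j$ to $v_N$. So $v_N$ extends to the fractions occurring below. The set $\mathcal Z_0$ contains $1$ and is complete for $v_N$.

Choose $n$ as in the definition of smallness. Run the recursion periodically up to $s=n$, from two elements $\eps_0,\eps_0'$ with $v_N(\eps_0-\eps_0')=c$. Write $O(1)$ for quantities bounded independently of $N$, $\eps_0$ and $\eps_0'$. The determinant of $C_s$ is a unit times a distinguished polynomial of fixed degree, so $v_N(C_s^{-1})\ge-O(1)$. A contracting function increases $v_N$ of a difference by at least $N$. By induction on $s$,
\[v_N(\eps_s-\eps_s')\ge c-O(1),\qquad v_N(C_s-C_s')\ge c+N-O(1).\]
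Since $\eps_n=\Phi_n*\varphi^n(\eps_0)$, the difference $\eps_n-\eps_n'$ equals
\[\Phi_n(u_0)\,\varphi^n(\eps_0-\eps_0')\,\Phi_n(u_1)^{-1}\]
up to terms with $v_N\ge c+N-O(1)$. For large $N$, Lemma \ref{frob} shows that the displayed term has $v_N\ge c+\theta_n+v(\overline\Phi_n)+v(\overline\Phi_n^{-1})\ge c+1$. So an iterate of $\eps_0\mapsto\eps_f$ is a strict contraction.
\end{proof}

In the situation of Proposition \ref{shape}, choose lifts $\tilde g_{s,j}\in\cG(\cO)$ and $\tilde X_s\in\cG(A[[u]])$. Put $C_s=1$ for $s\notin\Sigma$, and
\begin{equation}\label{lift}
C_s=\tilde X_s\,t_{s,e}^{\mu_{s,e}}\tilde g_{s,e}\cdots t_{s,1}^{\mu_{s,1}}\tilde g_{s,1}\,Y(\eps_{s-n_s})\qquad(s\in\Sigma).
\end{equation}
Here $Y$ comes from Lemma \ref{triv} with $\kappa=\kappa_{s,1}$, $n=n_s$ and $r=p^{n_s}$. These functions are contracting and lift the $\overline C_s$. They take values in $\cG$, since $Y$ is defined entry by entry.

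\begin{lemma}\label{integral}
The recursion defined by \eqref{lift} produces integral matrices.
\end{lemma}

\begin{proof}
If $\eta\equiv1$ modulo $t_\kappa^r$ and $\mu\in[0,r]^d$, then $t_\kappa^\mu*\eta$ is integral. We apply the factors of $C_s$ to $\varphi(\eps_{s-1})=\varphi^{n_s}(\eps_{s-n_s})$ from right to left. Lemma \ref{triv} takes care of $t_{s,1}^{\mu_{s,1}}$.

For $j\ge2$, let $Z$ be the product of the factors to the right of $t_{s,j}^{\mu_{s,j}}$, and suppose that $\eta=Z*\varphi(\eps_{s-1})$ is integral. Modulo $t_{s,j}$ we have $u_1\equiv u_0$, and $\varphi(\eps_{s-1})\equiv1$ by Lemma \ref{frob}. So $(\eta-1)Z\equiv0$. By \eqref{coprime}, $\det Z$ is a non-zero-divisor modulo $t_{s,j}$. Hence $\eta\equiv1$, and the next factor preserves integrality.
\end{proof}

\section{Main local results}

\subsection{Lifting under Condition (M)}

\begin{proof}[Proof of Theorem \ref{A}]
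By Proposition \ref{weak} and (M), the reduction $M$ of the $F$-crystal of $\rho$ is strict, and its exponents $\nu$ form a model. By Lemma \ref{good}, $(\nu_{s,j}-\nu_{s,i})_s$ is good for $i<j$. We show by induction on $d$ that any strict $M$ with this last property lifts to a strict $F$-crystal over $\cO$ with the same exponents. Applying $T$ then proves the theorem.

For $d=1$, take a crystalline character with weights $\nu_{s,1}$ that lifts $T(M)$. In general, twist so that the last graded piece of $M$ is the unit object. Then $M$ is given by an element of $Z(H)$, where $H$ is the step of rank $d-1$. By induction $H$ has a strict lift $\fH$. Proposition \ref{surj} lifts the element to $Z(\fH)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
We may assume $d\ge2$, so that $h/(p-1)<p$. An upper triangular lift gives a model. Conversely, let $\nu$ be a model and $\nu'$ a weak model, and fix $i$. Since both give the same character, $\nu'_{s,i}-\nu_{s,i}=p\ell_{s-1}-\ell_s$ for some integers $\ell_s$. These differences have absolute value at most $h$, so $|\ell_s|\le h/(p-1)$. For some $j$ we have $\nu'_{s,i}\equiv\nu_{s,j}$, that is, $\nu_{s,i}-\nu_{s,j}\equiv\ell_s\pmod p$. The hypothesis forces $j=i$, and then $\ell_s=0$. So $\nu'=\nu$, Condition (M) holds, and Theorem \ref{A} applies.
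\end{proof}

\subsection{Lifting in the admissible range}

\begin{proof}[Proof of Theorem \ref{C}, \textup{(a)}$\Rightarrow$\textup{(b)}]
Apply Proposition \ref{shape} to the flag in $M$ that corresponds to the given flag in $\rb$. If $\Sigma\ne\Z/f$, then $M$ is small by \eqref{height}. Proposition \ref{fixed} and Lemma \ref{integral} give an $F$-crystal over $\cO$ with matrices in $\cG$ and with the required weights. Its stratification reduces to that of $M$ by \eqref{zero}, and we are done. So assume $\Sigma=\Z/f$.

\emph{Step 1: lifting all but one corner.}
Divide matrices into three blocks according to the second label $b$. Let $n=df$. The matrices $\overline\Phi_n$ and $u^{\theta_n}\overline\Phi_n^{-1}$ are integral. By the definition of the $M^b$, the first is divisible by $u$ on $M/M^1$, and the second on $M^2$. So $M^2$, $M/M^1$ and $M^2/M^1$ are small. Applying \eqref{zero} to the lower left blocks of $\overline\eps_0$ shows that $\overline\eps$ preserves $M^1$ and $M^2$. Thus $\rb$ takes values in $\cG(\F)$, in a suitable basis.

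Let $\Gamma=\cG_1\times\cG_3$ be the product of the first and third diagonal blocks of $\cG$. Let $A$ be the completed local ring of $\Gamma_\cO$ at the identity of the special fibre, with tautological point $g\in\Gamma(A)$. In \eqref{lift}, choose all lifts over $\cO$, and then multiply $\tilde X_f$ on the left by $g$. Apply Proposition \ref{fixed} to the blocks $\{1,2\}$ and to the blocks $\{2,3\}$. We obtain $F$-crystals over $A$ that lift $M^2$ and $M/M^1$. By uniqueness they agree on the middle block.

Let $\fu$ be the $(1,3)$ block of the Lie algebra of $\cG$, and let $U=1+\fu$. Lift the basis of $\rb$ to the two resulting Galois representations, compatibly with their filtrations and their common subquotient. This gives a lift
\[r:G_K\to(\cG/U)(A)\]
of $\rb$ modulo $U$. The group $G_K$ acts on $\fu_A$ through $r$.

\emph{Step 2: the size of the obstruction space.}
Let $\overline A=A/\varpi$. For $x\in\operatorname{Spec}\overline A$, let $h^2(x)$ be the dimension of the fibre at $x$ of $H^2(G_K,\fu_A)=\fu_A(-1)_{G_K}$. We claim that
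\begin{equation}\label{codim}
h^2(x)\le\operatorname{codim}\overline{\{x\}}.
\end{equation}
Over $\overline A$, the first and third diagonal blocks of $\Phi_f$ are $g_1\Psi_1$ and $u^{\theta_f}g_3\Psi_3$, with $\Psi=(\Psi_1,\Psi_3)\in\Gamma(\F[[u]])$. So on $G_\infty$, the module $\fu_{\overline A}$ is an unramified representation twisted by an $\F^\times$-valued character. After a faithfully flat extension of $\overline A$, a geometric Frobenius acts on the unramified representation as $g\Psi(0)$. Hence $h^2(x)$ is at most the dimension of the fixed space of $g(x)\gamma$ on $\fu$, for a constant $\gamma\in\Gamma(\F)$.

The group $\Gamma$ contains a product of two Borel subgroups. By Gaussian elimination it has finitely many orbits on $\fu$. So the variety of pairs $(g,N)\in\Gamma\times\fu$ with $gN=N$ has dimension $\dim\Gamma$. Therefore the elements of $\Gamma$ with fixed space of dimension at least $i$ have codimension at least $i$. This proves \eqref{codim}.

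\emph{Step 3: removing the obstruction.}
Choose a continuous map $\tilde r:G_K\to\cG(A)$ lifting both $r$ and $\rb$. For a cochain $y$ with values in $\fu_A$, the map $(1+y)\tilde r$ is a homomorphism if and only if $dy=o$. Here $o$ is a $2$-cocycle with values in $\fm\fu_A$.

Continuous cochains form a perfect complex in degrees $[0,2]$, compatibly with reduction modulo $\fm$ \cite[Ch.~3--5]{Nek2}. Choose a quasi-isomorphism to it from a complex $P^0\to P^1\to P^2$ of free $A$-modules, of ranks $k_0,k_1,k_2$. It remains a quasi-isomorphism on the submodules of multiples of $\fm$. So after changing $\tilde r$ by a cochain with values in $\fm\fu_A$, we may assume that $o\in\fm P^2$. Put
\[R=A[[y_1,\dots,y_{k_1}]]/(dy-o).\]
Then $\dim R\ge\dim A+k_1-k_2$. The ring $R/\varpi$ is a completed local ring of the $\overline A$-scheme $\{dy=o\}$. The fibre of this scheme at $x$ is empty or of dimension $k_1-k_2+h^2(x)$. By \eqref{codim},
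\[\dim R/\varpi\le\dim\overline A+k_1-k_2<\dim R.\]
So $R[1/p]\ne0$, and there is a local map from $R$ to the integers $\cO'$ of a finite extension of $L$. It gives a lift $\rho':G_K\to\cG(\cO')$ of $\rb$.

\emph{Step 4: the lift is crystalline.}
Let $V^1\subset V^2\subset V$ be the block filtration of $\rho'[1/p]$. By Theorem \ref{cite}, $V^2$ and $V/V^1$ are crystalline, and the three graded pieces together have the weights of $\rho$. All $\kappa$-weights of $V'=\Hom(V/V^2,V^1)$ equal $-h_\kappa\le-1$, and $h_\kappa=p$ for some $\kappa$. So $V'$ has no cyclotomic quotient, and $H^2(G_K,V')=0$. The Euler characteristic formula and \eqref{BK} give $H^1_f(G_K,V')=H^1(G_K,V')$.

The class of $V$ in $H^1(G_K,\Hom(V/V^2,V^2))$ becomes crystalline modulo $V^1$. By right exactness of $H^1_f$, it differs from a crystalline class by the image of a class in $H^1(G_K,V')$. So it is crystalline.
\end{proof}

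\subsection{Sharpness of the admissible range}
The implication (b)$\Rightarrow$(c) is clear. The following proposition completes the proof of Theorem \ref{C}.

\begin{prop}
Statement \textup{(c)} fails if \textup{(A1)} fails, or if $p>2$ and \textup{(A2)} fails.
\end{prop}

\begin{proof}
We enlarge $L$ freely and number the embeddings so that $\kappa\mid0$. Weights that are not mentioned are $0$, and matrices $C_s$ that are not mentioned are $1$. Irreducible mod $p$ representations are tame, so the semisimplification of $\rb$ can be read off on $G_\infty$. If (A1) fails, we are in Case 1 or Case 2.

\emph{Case 1: $h_\kappa>q$.}
By twisting we may use weights in $[-h_\kappa,0]$. Let $K_2/K$ be the unramified quadratic extension, and extend $\kappa$ to $\tilde\kappa$. Let $\chi$ be the crystalline character of $G_{K_2}$ of weight $-(q+1)$ at $\tilde\kappa$ that is trivial on $\pi$. On units it is $\tilde\kappa^{\pm(q+1)}$. If $q>2$, the reduction of $\Ind\chi$ consists of two characters that equal $\omega_0^{-1}\neq1$ on inertia. But an upper triangular lift with the same weights would have an unramified diagonal character.

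If $q=2$, then $\chi\equiv1\pmod{\pi_\kappa}$, so $\Ind\chi$ has a basis $e_1,e_2$ that is permuted modulo $\pi_\kappa$. Let $\rho$ be the lattice in $\Ind\chi[1/2]\oplus L$ spanned by $e_1$, $e_2$ and $e_3=((e_1+e_2)/\pi_\kappa,1)$. Its reduction is unipotent. If $g\in I_K$ corresponds to $1+\pi y$, then
\[(g-1)e_3\equiv\tilde\kappa(y)e_1+\tilde\kappa(y)^2e_2\pmod\varpi.\]
These vectors span a plane, so $\rb$ has no unramified quotient of dimension $2$. On the other hand, by \eqref{BK}, in an upper triangular crystalline representation of weights $\{-3,0,0\}$ the character of weight $-3$ is a subobject. The quotient by it is unramified.

\emph{Case 2: $h_\kappa>Q=p^n$ with $1\le n<f$, and $h_{\kappa'}\ge1$ for some $\kappa'\mid f-n$.}
Put $t=t_\kappa$, $\pi'=\pi_{\kappa'}$ and $B=\cO[t]/t^{Q+1}$, and choose $\eta$ with $\eta^2=\pi'$. Take $C_{f-n}=\smat{1&\eta^3\\0&u-\pi'}$. As in Lemma \ref{integral}, $\eps_{f-n}$ is integral. Let $Y=Y(\eps_0)$ be the matrix of Lemma \ref{triv} that trivializes $\varphi^f(\eps_0)$ modulo $t^{Q+1}$. The second column of $Y^{-1}$ is proportional to $(\beta,1)$, and $\beta\in\pi'^2tB$ because $q-Q\ge2$.

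In $B$ we have $u^Q-\pi'=t^Q-\pi'\lambda$ with $\lambda\in1+\pi'B$. So
\[(u^Q-\pi')^{-1}=-(\pi'\lambda)^{-1}-(\pi'\lambda)^{-2}t^Q.\]
It follows that $G=\eta(\beta+\eta^3)/(u^Q-\pi')$ lies in $B$ and is congruent to $-t^Q$ modulo $\pi'$. Regard $G$ as a polynomial of degree $Q$, and write $t^{Q+1}=PG+R$ with $\deg R<Q$. Then $P\equiv-t$ and $R\equiv0$ modulo $\pi'$. Put
\[C_f=\begin{pmatrix}P&R/\eta\\-\eta&G\end{pmatrix}.\]
It has determinant $t^{Q+1}$ and reduction $-\diag(u,u^Q)$. If $\eps_0$ changes by an element of $(\varpi,u)^i$, then $G$, $P$ and $R$ change by multiples of $\varpi^i\pi'$. So $C_f$ is contracting.

By construction, $C_f\varphi^n(C_{f-n})Y^{-1}=Z\diag(1,t^{Q+1})$, where $Z$ is integral and $\det Z$ is a unit times $u^Q-\pi'$. Hence $(u^Q-\pi')\eps_f$ is integral. So is $t^{Q+1}\eps_f$, and \eqref{coprime} shows that $\eps_f$ is integral. Finally $\overline\Phi_f=-\diag(u,u^{2Q})$ is small, because $\theta_f\ge q\ge2Q$.

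Proposition \ref{fixed} now gives a crystalline $\rho$ with weights $\{0,Q+1\}$ at $\kappa$ and $\{0,1\}$ at $\kappa'$. Its reduction is reducible, with inertial characters $\omega_0$ and $\omega_0^{2Q}$. An upper triangular lift with these weights would force one of them to be $1$ or $\omega_0^Q$. But neither $1$ nor $2Q$ is congruent to $0$ or $Q$ modulo $q-1$.

\emph{Case 3: $p>2$, and $h_\kappa,h_{\kappa'}\ge2$ for distinct $\kappa,\kappa'\mid0$.}
Put $a=(\pi_\kappa-\pi_{\kappa'})/2$ and $x=u-(\pi_\kappa+\pi_{\kappa'})/2$. Then $t_\kappa=x-a$ and $t_{\kappa'}=x+a$. Put $P=x^2-a^2$ and
\[X=\begin{pmatrix}x&a(x^2+a^2)\\-a&x^3-3a^2x\end{pmatrix}.\]
One checks that $\det X=P^2$, and that
\begin{equation}\label{factor}
X\smat{1&\mp2a^2\\0&1}=Z_\pm\diag\bigl(1,(x\mp a)^2\bigr)\quad\text{with }Z_\pm\text{ integral}.
\end{equation}

Let $B=(\cO[u]/P)[\tau]/\tau^2$. In $B$, the element $u^e$ is $p$ times a unit, and $u^{p-1}$ is divisible by $\varpi$. So Lemma \ref{maps} applies with $x_0=u^p$, $x_1=(u+\tau)^p$ and $\fa=\varpi\tau B$. Let $1+\tau N$ be the image of $\eps_{f-1}$. Then $N$ is contracting and divisible by $\varpi$. By uniqueness, the matrix of Lemma \ref{triv} for $n=1$ and $r=2$ is $1+t_\kappa N(\pi_\kappa)$, and likewise for $\kappa'$.

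Since $2$ is a unit, there is a unique $Y=1+Y_1u+Y_2u^2$ with $dY/du\equiv YN$ modulo $P$. It is contracting and congruent to $1$ modulo $\varpi$. We have $Y\equiv Y(\pi_\kappa)(1+t_\kappa N(\pi_\kappa))$ modulo $t_\kappa^2$, and likewise for $\kappa'$. So $Y*\varphi(\eps_{f-1})\equiv1$ modulo each of $(x\mp a)^2$.

Take $C_f=XY$. By \eqref{factor}, $(x\pm a)^2\eps_f$ is integral for both signs, so $\eps_f$ is integral. The matrix $\overline\Phi_f=\diag(u,u^3)$ is small. Proposition \ref{fixed} gives a crystalline $\rho$ with weights $\{0,2\}$ at $\kappa$ and at $\kappa'$. Its reduction is reducible, with inertial characters $\omega_0$ and $\omega_0^3$. An upper triangular lift would give even powers of $\omega_0$, which has even order.
\end{proof}

\section{Application to Serre weights}

We use the terminology of \cite[\S2]{BLGG}. In particular, a Serre weight $a$ determines an irreducible representation $F_a$ inside a tensor product $P_a$ of dual Weyl modules. A representation of Hodge type $a$ has weights $a_{\kappa,i}+d-i$.

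\begin{thm}\label{global}
Let $p>2$, and let $F$ be an imaginary CM field in which $p$ is unramified. Assume that $F/F^+$ is unramified at all finite places and split above $p$, and that $d[F^+:\Q]/2$ is even if $d$ is even. Let $\overline r:G_F\to\GL_d(\overline\F_p)$ be irreducible with split ramification, and suppose that:
\begin{itemize}
\item $\overline r(G_{F(\zeta_p)})$ is adequate;
\item $\overline r$ comes from a RACSDC automorphic representation of level prime to $p$ and weight $\lambda$, with $\lambda_{\tau,1}-\lambda_{\tau,d}\le p-d$ for all $\tau$;
\item $\overline r|_{G_{F_w}}$ is upper triangular for all $w\mid p$.
\end{itemize}
Let $a$ be a Serre weight such that, for each $w\mid p$, one of the following holds:
\begin{enumerate}
\item $a_{\kappa,1}-a_{\kappa,d}\le p-d+1$ for all embeddings $\kappa$ of $F_w$;
\item for each such $\kappa$ the integers $a_{\kappa,i}+d-i$ are distinct modulo $p$, and $\overline r|_{G_{F_w}}$ satisfies \textup{(M)} for these weights.
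\end{enumerate}
Then $\overline r$ is automorphic of weight $a$ if and only if each $\overline r|_{G_{F_w}}$ has a crystalline lift of Hodge type $a_w$.
\end{thm}

\begin{proof}
Necessity follows from \cite[Lem.~2.1.11, Thm.~2.1.2]{BLGG}. Conversely, suppose that the lifts exist. By Theorems \ref{A} and \ref{C} we can take them upper triangular, and hence potentially diagonalizable \cite[Lem.~1.4.3]{BLGGT}. Under our global hypotheses, \cite[Cor.~4.1.10]{BLGG} then shows that $\overline r$ is automorphic of a weight $b$ such that $F_b$ is a Jordan--H\"older factor of $P_a$.

By the linkage principle \cite[II.6]{Jan}, $P_a$ has a filtration by tensor products of irreducible algebraic representations with highest weights $a'_\kappa\le a_\kappa$. Moreover the multisets $\{a'_{\kappa,i}+d-i\}$ and $\{a_{\kappa,i}+d-i\}$ agree modulo $p$. Choose $a'$ so that $F_b$ occurs in the corresponding factor. Then $F_b$ occurs in the reduction of the algebraic representation of weight $a'$. Automorphic forms of sufficiently small level are exact in the coefficients. So, as in \cite[Lem.~2.1.6, Lem.~2.1.11]{BLGG}, $\overline r$ has an automorphic lift of weight $a'$ and level prime to $p$.

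Apply Proposition \ref{weak} to this lift at $w$. It gives a weak model for the Hodge type $a'_w$, which is also a weak model for $a_w$. Condition (M) holds in both cases (1) and (2), so this is a model for $a_w$. Hence $a_\kappa\le a'_\kappa$ for all $\kappa$. Thus $a'=a$ and $F_b\simeq F_a$.
\end{proof}

\begin{thebibliography}{BLGGT}
\bibitem[BLGG]{BLGG} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, \emph{Serre weights for $U(n)$}, arXiv:1405.3014.
\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
\bibitem[Bar1]{Bar1} R.~Bartlett, \emph{Potentially diagonalisable lifts with controlled Hodge--Tate weights}, arXiv:1812.02042.
\bibitem[Bar2]{Bar2} R.~Bartlett, \emph{On the irreducible components of some crystalline deformation rings}, arXiv:1904.12548.
\bibitem[BLL]{BLL} R.~Bartlett, B.~V.~Le Hung, B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, arXiv:2604.17466.
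\bibitem[Ber]{Ber} L.~Berger, \emph{La correspondance de Langlands locale $p$-adique pour $\GL_2(\Q_p)$}, Ast\'erisque 339 (2011).
\bibitem[BGK]{BGK} B.~Bhatt, T.~Gee, M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.
\bibitem[BS1]{BS1} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem[BS2]{BS2} B.~Bhatt, P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).
\bibitem[CEGM]{CEGM} F.~Calegari, M.~Emerton, T.~Gee, L.~Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. 153 (2017).
\bibitem[DL]{DL} H.~Du, T.~Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals}, arXiv:2107.12240.
\bibitem[EG]{EG} M.~Emerton, T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, 2023.
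\bibitem[FL]{FL} J.-M.~Fontaine, G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'ENS 15 (1982).
\bibitem[Gao1]{Gao1} H.~Gao, \emph{Crystalline liftings and weight part of Serre's conjecture}, arXiv:1504.01233.
\bibitem[Gao2]{Gao2} H.~Gao, \emph{A note on crystalline liftings in the $\Q_p$ case}, arXiv:1505.00125.
\bibitem[GLS1]{GLS1} T.~Gee, T.~Liu, D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. 27 (2014).
\bibitem[GLS2]{GLS2} T.~Gee, T.~Liu, D.~Savitt, \emph{The weight part of Serre's conjecture for $\GL(2)$}, Forum Math. Pi 3 (2015).
\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Kis1]{Kis1} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Progr. Math. 253, 2006.
\bibitem[Kis2]{Kis2} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).
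\bibitem[LLLM]{LLLM} D.~Le, B.~V.~Le Hung, B.~Levin, S.~Morra, \emph{Extremal weights and a tameness criterion for mod $p$ Galois representations}, arXiv preprint, 2022.
\bibitem[Nek1]{Nek1} J.~Nekov\'a\v r, \emph{On $p$-adic height pairings}, Progr. Math. 108, 1993.
\bibitem[Nek2]{Nek2} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem[Pha]{Pha} D.~Pham, \emph{Prismatic $F$-gauges and a result of T.~Liu}, arXiv:2411.04069.
\bibitem[PY]{PY} D.~Pham, S.~Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for $\check G$-crystalline representations}, arXiv:2612.15926.
\bibitem[Wac]{Wac} N.~Wach, \emph{Repr\'esentations cristallines de torsion}, Compos. Math. 108 (1997).
\bibitem[Wan]{Wan} X.~Wang, \emph{Weight elimination in two dimensions when $p=2$}, arXiv preprint, 2017.
\bibitem[Win]{Win} J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'ENS 16 (1983).
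\end{thebibliography}

\end{document}
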